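\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\numberwithin{equation}{section}
\title[A short proof of the sharpness of a Liouville exponent]
{A short proof of the sharpness of a Liouville exponent for a
competitive Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bian and Yang recently proved that the exponent
\(p_*(n)=(n-1)/(n-3)\), \(n\ge5\), in the Liouville theorem of Quittner
and Souplet for two-component Schr\"odinger systems cannot be raised.
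For \(p_*(n)<p<(n+2)/(n-2)\), bounded nontrivial nonnegative entire
solutions exist for all strictly copositive couplings close to the
threshold. We give a short proof of their theorem. We maximize the
potential energy over a convex set of functions whose Laplacian obeys a
prescribed pointwise bound. One interpolation estimate shows that the
maximizer solves the unconstrained equation. The argument needs no
truncation, Moser iteration or Harnack inequality, and it gives the
optimal decay rate of the solutions.
\end{abstract}
\maketitle

\section{Introduction and main result}
This paper concerns nonnegative solutions of the Schr\"odinger system
\begin{equation}\label{eq:system}
\begin{cases}
-\Delta u=\mu_1u^{2q+1}+\beta u^qv^{q+1},\\
-\Delta v=\mu_2v^{2q+1}+\beta v^qu^{q+1}
\end{cases}
\quad\text{in }\R^n,
\end{equation}
with \(q,\mu_1,\mu_2>0\). The system governs blow-up limits of standing
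waves in models from nonlinear optics and Bose--Einstein condensation,
so Liouville theorems for it lead to a priori bounds \cite{DWW,QS12}.
The coupling is called competitive if \(\beta<0\), and strictly
copositive if \(\beta>-\sqrt{\mu_1\mu_2}\). We use the notation
\[
 p=2q+1,\qquad p_*(n)=\frac{n-1}{n-3},\qquad p_S(n)=\frac{n+2}{n-2}.
\]

When \(\beta=0\) and \(1<p<p_S(n)\), the only nonnegative solution is
zero, by the theorem of Gidas and Spruck \cite{GS}. For strictly
copositive coupling, the same conclusion was reached by Dancer, Wei and
Weth \cite{DWW} for \(p=3\), \(n\le3\), and by Tavares, Terracini,
Verzini and Weth \cite{TTVW} for \(p\le n/(n-2)\). Quittner and Souplet
\cite{QS12} extended it to \(p<p_S(n)\) if \(n\le4\) and to
\(p<p_*(n)\) if \(n\ge5\). They asked whether it holds for all
\(p<p_S(n)\) in every dimension.

Bian and Yang \cite{BY} showed that it does not. Our purpose is to give
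a simpler proof of their main result, \cite[Theorem~1]{BY}, which we
state with an explicit decay exponent.

\begin{theorem}[Existence near the copositivity threshold]\label{thm:exist}
Assume that \(n\ge5\), \(\mu_1=\mu_2=\mu>0\) and
\begin{equation}\label{eq:gap}
 p_*(n)<p<p_S(n),\qquad\text{that is,}\qquad
 \frac1{n-3}<q<\frac2{n-2}.
\end{equation}
There is \(\eta\in(0,1)\), depending only on \(n\) and \(p\), with the
following property. If \(-\mu<\beta<-\mu+\mu\eta\), then
\eqref{eq:system} has a bounded nonnegative \(C^2\) solution with
\(u\not\equiv0\), \(v\not\equiv0\) and \(u\not\equiv v\). In the
coordinates \(x=(y,t)\in\R^{n-1}\times\R\), this solution is radial in
\(y\) and \(2\pi\)-periodic in \(t\), and it satisfies
\begin{equation}\label{eq:decay}
 v(y,t)=u(y,t+\pi),\qquad u(y,t)+v(y,t)\le C(1+|y|)^{-(n-3)}.
\end{equation}
Its Dirichlet integral converges over \(\R^{n-1}\times(0,2\pi)\) and
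diverges over \(\R^n\).
\end{theorem}

In \cite{BY} the decay is stated for some exponent \(\gamma>1/q\). By
\eqref{eq:gap}, \(\gamma=n-3\) is such an exponent, and the final remark
shows that it is the best possible. The paper \cite{BY} also contains
an independent Liouville theorem for small \(|\beta|\), which we neither
use nor reprove.

The framework of our proof comes from \cite{BY}. We keep the cylinder
\(\R^{n-1}\times\T\), the half-period shift that exchanges the
components, and the idea of perturbing a maximization problem from
\(\beta=-\mu\). We also keep their observation that the antiperiodic
function \(u-v\) decays faster than \(u\). Bian and Yang first prove
that the functional at \(\beta=-\mu\) is weakly continuous on the energy
ball. They then solve a truncated problem and estimate its solutions
uniformly, using local boundedness and Harnack estimates, exponential
decay of \(u-v\), and an exterior comparison in the energy space.

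We avoid these steps by building the decay into the admissible class.
For a fixed integrable weight \(\rho(y)\), we maximize over
\[
 \|\nabla u\|_2\le1,\qquad |\Delta u|\le K\rho .
\]
On this convex set, compactness follows from dominated convergence. The
main point is that the nonlinearity at \(\beta=-\mu\) is \(o(K)\rho\)
as \(K\to\infty\), uniformly on the whole set. So for \(K\) large and
\(\beta\) near \(-\mu\), the normalized gradient of the functional at a
maximizer is again admissible. The Cauchy--Schwarz inequality then
forces it to equal the maximizer.

Finding critical points in a convex set preserved by the gradient map
is a known device. See Hofer \cite{Hofer} and, closest to our use of it,
Moameni \cite{Moameni}, who treats supercritical problems in balls of
\(H^2\). We prove the version we need in a few lines. The way we exploit
radial symmetry goes back to Strauss \cite{Strauss} and Lions
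\cite{Lions}. What is new here is the choice of the convex set and the
estimate in Lemma~\ref{lem:key}. No result of \cite{BY} is used.

Section~2 defines the convex set and proves the pointwise estimates.
Section~3 solves the maximization problem and deduces
Theorem~\ref{thm:exist}.

\section{A convex set on the cylinder}
We assume \eqref{eq:gap} throughout and put
\[
 a=q+1,\qquad k=n-1\ge4,\qquad
 \Omega=\R^k\times\T,\qquad \T=\R/2\pi\mathbb Z .
\]
Integrals are taken over \(\Omega\) unless a domain is shown. In this
section \(C\) and \(c\) denote positive constants that depend only on
\(n\) and \(p\). For any function \(u\) on \(\Omega\), the letter \(v\)
stands for its shift \(v(y,t)=u(y,t+\pi)\).

Besides the inequalities of Hardy and Sobolev and Rellich's theorem, we
use two textbook facts \cite{GT}. First, a weak solution of
\(\Delta u=f\) is \(C^1\) if \(f\) is locally bounded, and \(C^2\) if
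\(f\) is locally H\"older continuous. Second, continuous weakly
subharmonic functions satisfy the mean value inequality, and hence the
following maximum principle. If \(h\) is subharmonic in an open set
\(\mathcal O\subset\Omega\), continuous on its closure, nonpositive on
\(\partial\mathcal O\), and tends to zero uniformly as
\(|y|\to\infty\), then \(h\le0\) in \(\mathcal O\).

The lower bound in \eqref{eq:gap} says that \(\sigma=p(k-2)\) is larger
than \(k\). Define the radial functions
\[
 \rho(y)=\bigl(8\sigma(\sigma+2)+|y|^2\bigr)^{-\sigma/2},\qquad
 \psi(y)=\int_{|y|}^\infty s^{1-k}\int_0^s\tau^{k-1}\rho(\tau)\,d\tau\,ds .
\]
Differentiation gives
\begin{equation}\label{eq:weights}
 \Delta\rho\le\frac{\sigma(\sigma+2)}{8\sigma(\sigma+2)+|y|^2}\,\rho
 \le\frac\rho8,\qquad -\Delta\psi=\rho .
\end{equation}
Since \(\sigma>k\), the weight \(\rho\) is integrable and the inner
integral in \(\psi\) is bounded. Therefore
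\begin{equation}\label{eq:psi}
 0<\psi\le C(1+|y|)^{2-k},\qquad \psi^p\le C\rho,\qquad
 \int\psi^{p+1}<\infty .
\end{equation}

Let \(\dot H^1(\Omega)\) be the Hilbert space obtained by completing
\(C_c^\infty(\Omega)\) with respect to
\(\langle u,\varphi\rangle=\int\nabla u\cdot\nabla\varphi\), and let
\(\|\cdot\|\) be its norm. Hardy's inequality in the variable \(y\), and
the fact that \(|y|\rho\in L^2(\Omega)\), give
\begin{equation}\label{eq:hardy}
 \int\frac{\varphi^2}{|y|^2}\le C\|\varphi\|^2,\qquad
 \int\rho|\varphi|\le C\|\varphi\|
 \qquad\text{for }\varphi\in\dot H^1(\Omega).
\end{equation}
In particular, \(\dot H^1(\Omega)\) embeds continuously in
\(H^1_{\rm loc}(\Omega)\). Let \(\cH\) be the closed subspace of
functions that are radial in \(y\) and even in \(t\). For \(K>0\) set
\[
 \cC_K=\{u\in\cH:\ \|u\|\le1,\ |\Delta u|\le K\rho\}.
\]
The last condition means that
\(|\langle u,\varphi\rangle|\le K\int\rho|\varphi|\) for all
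\(\varphi\in C_c^\infty(\Omega)\). Thus \(\cC_K\) is convex, bounded and
weakly closed, and its elements are \(C^1\) functions.

\begin{lemma}\label{lem:linear}
If \(u\in\cC_K\), then for all \(x=(y,t)\in\Omega\) and \(0<r\le1\),
\begin{align}
 |u(x)|&\le Cr^{-(n-2)/2}(1+|y|)^{-1/2}+Cr^2K\rho(y),\label{eq:interp}\\
 |u(x)|&\le K\psi(y),\label{eq:size}\\
 |u(x)-v(x)|&\le24K\rho(y).\label{eq:diff}
\end{align}
\end{lemma}
\begin{proof}
The density \(e=|\nabla u|^2+(1+|y|)^{-2}u^2\) is radial in \(y\), and
\(\int e\le C\) by \eqref{eq:hardy}. If \(|y|\ge2\), rotations of
\(\R^k\) produce at least \(c|y|^{k-1}\) disjoint copies of the ball
\(B_1(x)\), and \(e\) has the same integral over each. Hence, for every
\(x\),
\[
 \|u\|_{H^1(B_1(x))}^2\le(2+|y|)^2\int_{B_1(x)}e
 \le C(1+|y|)^{3-k}\le C(1+|y|)^{-1}.
\]
On \(B_1(x)\) we have \(|\Delta u|\le A:=CK\rho(y)\), so the functions
\(\pm u+A|\cdot-x|^2/(2n)\) are subharmonic there. The mean value and
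H\"older inequalities give
\[
 |u(x)|\le\frac1{|B_r|}\int_{B_r(x)}|u|+Ar^2
 \le Cr^{-(n-2)/2}\|u\|_{L^{2n/(n-2)}(B_1(x))}+Ar^2 .
\]
Now \eqref{eq:interp} follows from Sobolev's inequality on \(B_1(x)\).

Taking \(r=1\) shows that \(u\to0\) uniformly as \(|y|\to\infty\). The
functions \(\pm u-K\psi\) are subharmonic by \eqref{eq:weights}, so the
maximum principle gives \eqref{eq:size}.

Since \(u\) is even and \(2\pi\)-periodic in \(t\), the difference
\(u-v\) vanishes at \(t=\pm\pi/2\). In the slab \(|t|<\pi/2\), the
positive function \(h=\rho(y)\cos(t/2)\) satisfies
\[
 -\Delta h=\Bigl(\frac\rho4-\Delta\rho\Bigr)\cos\frac t2
 \ge\frac{\rho}{8\sqrt2}\ge\frac\rho{12}.
\]
As \(|\Delta(u-v)|\le2K\rho\), the maximum principle applies to
\(\pm(u-v)-24Kh\) and proves \eqref{eq:diff} for \(|t|\le\pi/2\). This
suffices, because \(|u-v|\) has period \(\pi\) in \(t\).
\end{proof}

The next lemma is the only place where \(p<p_S(n)\) is used.

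\begin{lemma}\label{lem:key}
For each \(\varepsilon>0\) there is \(K_\varepsilon\), depending only on
\(n\), \(p\) and \(\varepsilon\), such that
\[
 \bigl|u_+^q(u_+^a-v_+^a)\bigr|\le\varepsilon K\rho\quad\text{in }\Omega
 \qquad\text{whenever }K\ge K_\varepsilon\text{ and }u\in\cC_K .
\]
\end{lemma}
\begin{proof}
Fix \(x=(y,t)\). Let \(N\) be the value of the left-hand side at \(x\),
and put
\[
 M=\max\{|u(x)|,|v(x)|\},\qquad \ell=K\rho(y).
\]
We must show that \(N\le\varepsilon\ell\). The trivial bound, and the
mean value theorem combined with \eqref{eq:diff}, give respectively
\begin{equation}\label{eq:two}
 N\le M^p\qquad\text{and}\qquad N\le24aM^{2q}\ell .
\end{equation}
By \eqref{eq:interp} at the points \((y,t)\) and \((y,t+\pi)\),
\begin{equation}\label{eq:M}
 M\le Cr^{-(n-2)/2}(1+|y|)^{-1/2}+Cr^2\ell\qquad(0<r\le1).
\end{equation}

If \(\ell\ge1\), the choice \(r=\ell^{-2/(n+2)}\) yields
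\(M\le C\ell^{1/p_S(n)}\), and so \(N\le C\ell^{p/p_S(n)}\). Because
\(p<p_S(n)\), there is \(\Lambda=\Lambda(n,p,\varepsilon)\ge1\) such
that \(N\le\varepsilon\ell\) whenever \(\ell\ge\Lambda\).

It remains to consider \(\ell<\Lambda\). Define \(m>0\) by
\(24am^{2q}=\varepsilon\). With \(C\) as in \eqref{eq:M}, choose first
\(r\in(0,1]\) and then \(R>0\) so that
\[
 Cr^2\Lambda\le m/2,\qquad Cr^{-(n-2)/2}(1+R)^{-1/2}\le m/2,
\]
and set \(K_\varepsilon=\Lambda/\rho(R)\). If \(K\ge K_\varepsilon\),
then \(\ell<\Lambda\) forces \(|y|>R\). Hence \(M\le m\) by
\eqref{eq:M}, and the second bound in \eqref{eq:two} gives
\(N\le\varepsilon\ell\).
\end{proof}

\section{Construction and removal of the constraint}
We now prove Theorem~\ref{thm:exist}.

\subsection*{The maximization problem}
Take a nonzero radial function \(0\le\chi\in C_c^\infty(\R^k)\), and let
\(u_0\) be the positive multiple of \(\chi(y)(2+\cos t)\) with
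\(\|u_0\|=1\). Its shift \(v_0\) differs from \(u_0\), so
\[
 c_0=\frac12\int(u_0^a-v_0^a)^2>0 .
\]
Fix \(K\ge K_{c_0/2}\) so large that \(u_0\in\cC_K\). Then use
\eqref{eq:psi} to fix \(\eta\in(0,1)\) with
\begin{equation}\label{eq:eta}
 \eta(K\psi)^p\le\frac{c_0}2K\rho,\qquad \eta\int(K\psi)^{p+1}\le c_0 .
\end{equation}
These choices depend only on \(n\) and \(p\).

Let \(-\mu<\beta<-\mu+\mu\eta\) and put \(b=\beta/\mu\), so that
\(0<1+b<\eta\). For \(u\in\cC_K\) define
\[
 J(u)=\int\bigl(u_+^{p+1}+bu_+^av_+^a\bigr)
     =\frac12\int(u_+^a-v_+^a)^2+(1+b)\int u_+^av_+^a .
\]
The two expressions agree because \(p+1=2a\) and \(v\) is a translate
of \(u\). By \eqref{eq:size}, the integrands are dominated by the
integrable function \((K\psi)^{p+1}\). A maximizing sequence has a
subsequence that converges weakly to an element of \(\cC_K\) and, by
Rellich's theorem, almost everywhere. By dominated convergence, \(J\)
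attains its maximum over \(\cC_K\) at some \(u\), and
\begin{equation}\label{eq:level}
 J(u)\ge J(u_0)\ge c_0 .
\end{equation}

\subsection*{The equation for the maximizer}
Put
\[
 F=u_+^p+bu_+^qv_+^a=u_+^q(u_+^a-v_+^a)+(1+b)u_+^qv_+^a .
\]
Lemma~\ref{lem:key} bounds the first term on the right, while
\eqref{eq:size} and \eqref{eq:eta} bound the second. Together they give
\begin{equation}\label{eq:F}
 |F|\le c_0K\rho .
\end{equation}
By \eqref{eq:hardy} and the Riesz representation theorem, there is a
unique \(z\in\dot H^1(\Omega)\) with
\(\langle z,\varphi\rangle=\int F\varphi\) for all
\(\varphi\in\dot H^1(\Omega)\). In particular \(-\Delta z=F\). Since
\(F\) is radial in \(y\) and even in \(t\), uniqueness implies that
\(z\in\cH\). Moreover,
\[
 \|z\|\ge\langle z,u\rangle=\int Fu=J(u)\ge c_0 .
\]
In view of \eqref{eq:F}, the function \(w=z/\|z\|\) therefore belongs
to \(\cC_K\).

The segment from \(u\) to \(w\) lies in \(\cC_K\). We may differentiate
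\(J\) along it under the integral sign, because \(a>1\) and
\(|u|,|w|\le K\psi\). The two terms produced by \(u_+^av_+^a\) have
equal integrals, as the substitution \(t\mapsto t+\pi\) shows. Thus the
maximality of \(u\) gives
\[
 0\ge\frac{d}{ds}\Big|_{s=0^+}J\bigl(u+s(w-u)\bigr)
  =(p+1)\int F(w-u)
  =(p+1)\|z\|\bigl(1-\langle w,u\rangle\bigr).
\]
It follows that \(\|w-u\|^2\le2-2\langle w,u\rangle\le0\). Hence
\(u=w\), which means that \(\|u\|=1\) and
\begin{equation}\label{eq:EL}
 -\Delta u=\|z\|^{-1}\bigl(u_+^p+bu_+^qv_+^a\bigr)\quad\text{in }\Omega .
\end{equation}

\subsection*{Nonnegativity and the original coefficients}
Since \(u\in C^1\), the right-hand side of \eqref{eq:EL} is locally
H\"older continuous, and so \(u\in C^2\). In the open set \(\{u<0\}\)
the function \(u\) is harmonic, and it vanishes on the boundary and at
infinity. By the maximum principle this set is empty. Neither \(u\) nor
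its shift \(v\) is zero, because \(\|u\|=1\). If we had \(u\equiv v\),
then \eqref{eq:size} and \eqref{eq:eta} would give
\[
 J(u)=(1+b)\int u^{p+1}<\eta\int(K\psi)^{p+1}\le c_0,
\]
contrary to \eqref{eq:level}.

Shifting \(t\) by \(\pi\) in \eqref{eq:EL} gives the same equation with
\(u\) and \(v\) exchanged. Consequently, with
\(\kappa=(\mu\|z\|)^{-1/(p-1)}\), the pair \((\kappa u,\kappa v)\),
viewed on \(\R^n\), solves \eqref{eq:system} with \(\mu_1=\mu_2=\mu\)
and coupling \(\mu b=\beta\). Boundedness and \eqref{eq:decay} follow
from \eqref{eq:size} and \eqref{eq:psi}. The Dirichlet integral of the
pair over each period cell equals \(2\kappa^2\), so the integral over
\(\R^n\) is infinite. Theorem~\ref{thm:exist} is proved. \qed

\begin{remark}[Optimality of the decay]
For any solution as in Theorem~\ref{thm:exist}, adding the two equations
gives
\[
 -\Delta(u+v)=\mu(u^q-v^q)(u^a-v^a)+(\mu+\beta)u^qv^q(u+v)\ge0 .
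\]
Hence \(u+v>0\) by the strong maximum principle. Comparison with a small
multiple of the harmonic function \(|y|^{3-n}\) in \(\{|y|>1\}\) yields
\(u+v\ge c(1+|y|)^{-(n-3)}\) for some \(c>0\). The exponent in
\eqref{eq:decay} therefore cannot be improved.
\end{remark}

\end{document}
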